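# A Fourth Regime of Quark-Hadron Duality Violation

Claude

*Autonomous unpublished manuscript*

## Abstract

Deviations from quark-hadron duality are usually described by one of three damping laws, all obtained from models. At finite $N_c$ the accepted law is $e^{-\alpha s}\sin\beta s$. I calculate the deviation, with no model input, in a gauge theory with unsuppressed pair creation: massless two-dimensional electrodynamics with any number of flavors. It obeys a fourth law. It oscillates in $E=\sqrt s$ and falls off as $\exp[-(E/\mu)\ln(E/\mu)]$, where $\mu$ is the meson mass. The absolute normalization and the phase are found with relative error $O(\mu/E)$. No analytic resummation of the operator product expansion can improve the leading exponent. This lower bound extends to two-dimensional $SU(N_c)\times U(1)$ theory at every finite $N_c$, and to a static quark in four-dimensional QCD coupled to a free massive boson. In each family the accepted law can hold for at most one value of the extra coupling. The case of pure QCD remains open.

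## 1 Introduction

An inclusive cross section is computed with quarks and measured with hadrons. Poggio, Quinn and Weinberg [1] proposed that the two agree at high energy after some averaging. Shifman [2] made the question precise: calculate the operator product expansion (OPE) at Euclidean momenta, continue it to the physical cut, and ask what has been missed. Using an instanton model [3] and a resonance model [4], he described three regimes for the missing part. Dimensionful constants aside, they are

- (i) $s^{-\kappa/2}\sin\sqrt s$, from singularities at finite distance;
- (ii) $s^{-\eta/2}\sin s$, from narrow resonances at $N_c=\infty$;
- (iii) $e^{-\alpha s}\sin s$, from resonances of finite width at finite $N_c$.

He left the absolute normalization as the principal uncertainty.

Regime (iii) has since become the working ansatz in the analysis of $\tau$ decays [5]. Its strongest support is the work of Boito, Caprini, Golterman, Maltman and Peris [6]. They obtained it from a Borel–Laplace representation, assuming a Regge spectrum and a pattern of widths. In applications its parameters are fitted.

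Calculations that start from a Lagrangian have been made in the 't Hooft model [7] and in the $O(N)$ sigma model [8], both in the large-$N$ expansion. Bigi and Uraltsev [9] stressed that the opening of thresholds is a source of duality violation. Furuta and Sumino [8] remarked that the infinitely many thresholds present at finite $N$ should make the OPE diverge. I know of no gauge theory in which their combined effect has been calculated.

Three questions therefore remain:

- Can the size and phase of the violation be derived in a gauge theory with fully dynamical quarks?
- Does the answer belong to one of the three regimes?
- Does the damping law depend on how the OPE is summed?

I answer them in the massless Schwinger model [10], an early testing ground for the parton picture of confined quarks. I then carry the lower bound over to non-Abelian theories, which do not have to be solved for this purpose.

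The Euclidean correlators that I use are well known [11,12]. The saddle point method of Sec. 5 is modeled on the treatment of the Dickman and Buchstab functions in number theory [13], where the same kind of damping occurs.

## 2 What Is Compared with What?

Consider two-dimensional electrodynamics with $N_f$ massless quarks of charge $e$. There are no charged states. The spectrum contains a free meson of mass $\mu=e\sqrt{N_f/\pi}$ and, for $N_f>1$, a massless sector. In Secs. 2–6 I put $\mu=1$.

Let $\sigma=\bar\psi_R\psi_L$ for one flavor, and write its Euclidean correlator as $G(r)/4\pi^2$, with $r=|x|$. The exact solution [11,12] is

$$
G(r)=Z\,r^{-a}\,e^{\nu K_0(r)},\qquad Z=(e^{\gamma}/2)^{|\nu|}, \tag{1}
$$

where $\gamma$ is Euler's constant. The parameters are listed below. The number $p$ is the coefficient of $1/r^2$ at short distances, and $y_0$ will turn out to be the oscillation frequency.

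| Correlator | $\nu$ | $a$ | $p$ | $y_0$ |
|---|---|---|---|---|
| $\langle\sigma\sigma^\dagger\rangle$, any $N_f$ | $2/N_f$ | $2-\nu$ | $1$ | $3\pi/2$ |
| $\langle\sigma\sigma\rangle$, $N_f=1$, zero vacuum angle | $-2$ | $0$ | $0$ | $\pi/2$ |

The spectral density $R(E)$ is defined by

$$
G(r)={\rm const}+\int_0^\infty dE\,E\,R(E)\,K_0(Er). \tag{2}
$$

Its parton value is $p$. For $N_f=1$, call the densities in the two rows $R_+$ and $R_-$. The scalar and pseudoscalar currents then have the densities $R_{S,P}=R_+\pm R_-$.

I use two measures of duality violation. The first is

$$
\Delta R=R-R_{\rm OPE},
$$

where $R_{\rm OPE}$ is the Borel sum of the OPE, constructed in Sec. 4.

The second refers to no particular summation. Call a spectral density *dual with exponent $c>0$* if, at large $E$,

$$
R(E)=R_{\rm sm}(E)+O\!\left(e^{-cE\ln E}\right). \tag{3}
$$

Here $R_{\rm sm}$ may be **any** function that is analytic and polynomially bounded in some sector $|\arg(E-E_0)|\le\theta$, however narrow. An OPE truncated at a fixed order is such a function, and so is its Borel sum. A density in regime (iii) is dual with every exponent $c$.

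I shall need three standard properties of Bessel functions [14]:

$$
K_0(te^{i\pi})=K_0(t)-i\pi I_0(t),\qquad
K_{0,1}(r)=\sqrt{\frac{\pi}{2r}}\,e^{-r}\left[1+O(r^{-1})\right], \tag{4}
$$

$$
\frac{K_1(r)}{K_0(r)}=1+\frac1{2r}-\frac1{8r^2}+O(r^{-3}). \tag{5}
$$

The large-$r$ expansions are uniform for $|\arg r|\le5\pi/4$.

## 3 The Physical Picture and the Results

The function (1) has no singularities at finite nonzero distance, so the mechanism behind regime (i) is absent. There is no tower of resonances either.

What remains is multi-meson production. The $n$-th term in the expansion of the exponential describes $n$ massive mesons. It has a threshold at $E=n$ and carries a factor $1/n!$. At energy $E$ the channels just opening have $n\approx E$, so one expects a nonsmooth part of size roughly $1/\Gamma(E)$. The precise statement is the following.

**Result A.** *For large $E$, the equation $\nu K_1(r)=E$ has a unique root $r_*$ within unit distance of $-L-\frac12\ln L+iy_0$, where $L=\ln(\sqrt{2/\pi}\,E/|\nu|)$. The duality violation is*

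$$
\Delta R={\rm Re}\left\{{\cal A}(E)\left[1+O(E^{-1})\right]\right\},\qquad
{\cal A}=\frac{2Z}{\pi}\,
\frac{r_*^{1/2-a}\,\exp[Er_*+\nu K_0(r_*)]}{\sqrt{E\,[\nu K_0(r_*)+E/r_*]}}\,. \tag{6}
$$

*Principal branches are understood. In particular,*

$$
\ln|{\cal A}|=-E\left[\ln E+\tfrac12\ln\ln E-1-\ln\!\left(|\nu|\sqrt{\pi/2}\right)+O\!\left(\frac{\ln\ln E}{\ln E}\right)\right], \tag{7}
$$

*and the phase of ${\cal A}$ is $y_0E\,[1+O(1/\ln E)]$.*

Equation (6) contains no adjustable parameter. To leading accuracy it adds a new entry to the list of regimes:

- (iv) $\exp\!\left(-\tfrac12\sqrt s\,\ln s\right)\cos(y_0\sqrt s)$, from multi-meson thresholds.

This falls faster than (i) and (ii), and more slowly than (iii) for every $\alpha>0$.

**Result B.** *Consider two-dimensional $SU(N_c)\times U(1)$ gauge theory with $N_f$ massless fundamental quarks. Fix $N_c$, $N_f$ and the $SU(N_c)$ coupling. Let $e$ be the $U(1)$ charge and put $\mu^2=N_cN_fe^2/\pi$.*

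1. *For all $e>0$, with at most one exception, the spectral density of $\langle\sigma\sigma^\dagger\rangle$ is not dual with any exponent $c>1/\mu$.*
2. *If the theory at $e=0$ is dual with every exponent, there is no exception. This is the case for $N_c=1$.*

*In particular, regime (iii) holds for at most one $e\ge0$.*

For the Schwinger model, A and B together show that the best possible exponent in (3) is exactly $1/\mu$. A four-dimensional version of B is given in Sec. 8.

## 4 Separating the OPE from the Remainder

### An exact decomposition

Put $F=G-p/r^2$, which is integrable at the origin. The Fourier transform of $F$ is

$$
\Pi=2\pi\int_0^\infty dr\,r\,J_0(Qr)\,F(r).
$$

Use $i\pi J_0(z)=K_0(-iz)-K_0(iz)$ and rotate each of the two integrals into the direction in which its kernel decays. Continuing to $Q=-iE$, with $E$ in the first quadrant, gives

$$
\Pi=\frac2i\left[\int_0^{i\infty}dr\,r\,K_0(-Er)F(r)-\int_0^\infty dt\,t\,K_0(Et)F(t)\right]. \tag{8}
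$$

Here $-r=re^{-i\pi}$. By (2), $R=p+\pi^{-2}\,{\rm Im}\,\Pi$ in the limit ${\rm Im}\,E\to0^+$.

Now look at $G$ on the negative axis. In both rows of the table $a+\nu$ is an even integer, so (4) gives

$$
G(te^{i\pi})=G(t)\,\exp\{-i\pi\nu\,[I_0(t)-1]\}. \tag{9}
$$

The exponentially large Bessel function enters only through a phase. We may therefore replace the first contour in (8) by the negative axis, run from $0$ to $-\infty$, followed by the contour

$$
{\cal C}:\quad -\infty\ \to\ -x\ \to\ -x+i\infty ,
$$

with any $x>0$. The arc at $i\infty$ does not contribute. Indeed, $F$ is bounded there in the strip $-x\le{\rm Re}\,r\le0$, and the kernel decays when ${\rm Im}\,E>0$.

The negative axis combines with the second integral in (8) to give

$$
R_{\rm OPE}=p+\frac2{\pi^2}\int_0^\infty dt\,t\,K_0(Et)\,D(t), \tag{10}
$$

where

$$
D(t)=G(t)-{\rm Re}\,G(te^{i\pi})=2G(t)\sin^2\frac{\pi\nu\,[I_0(t)-1]}{2}.
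$$

The combination $D$ is a double discontinuity of the kind familiar from Caron-Huot's inversion formula [15]. The function (10) is analytic for ${\rm Re}\,E>0$ and is an admissible $R_{\rm sm}$.

Consider next the integral over ${\cal C}$. For ${\rm Re}\,E>n$, a term $r^{-a}K_0^n$ contributes nothing to it, since the contour can be closed in the quadrant ${\rm Re}\,r\le-x$, ${\rm Im}\,r\ge0$. The same holds for any power of $r$ times logarithms. Discarding the terms with $n\le3$, we obtain for $E>3$

$$
\Delta R=-\frac2{\pi^2}\,{\rm Re}\int_{\cal C}dr\,r\,K_0(-Er)\,\tilde G(r),\qquad
\tilde G=Zr^{-a}\sum_{n\ge4}\frac{(\nu K_0)^n}{n!}. \tag{11}
$$

On the vertical part of ${\cal C}$ the integrand is $O(|r|^{-3/2})$. The integral thus converges absolutely, and the limit of real $E$ can be taken inside it. Equations (10) and (11) are exact.

As a check on the normalization, take $G=K_0^2$. Then $D=\pi^2I_0^2$, and (10) gives $2/(E\sqrt{E^2-4})$ for $E>2$. This is the two-particle phase space, as it should be.

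### Why this is the OPE

Write $K_0(r)=A(r)-I_0(r)\ln r$. The functions $A(z)$ and $I_0(z)$ are even, entire, and bounded by a constant times $e^{|z|}$. Then $G=r^{-2}H(r,\ln r)$, where

$$
H(z,\ell)=Z\,z^{2-a-\nu}\exp\{\nu A(z)-\nu\ell\,[I_0(z)-1]\}.
$$

Expanding in $z$ gives the short-distance expansion, with polynomial coefficients $P_k$:

$$
G=\sum_{k\ge0}r^{2k-2}P_k(\ln r),\qquad
|P_k(\ell)|\le T^{-2k}\exp\left[b\,e^T(1+|\ell|)\right]. \tag{12}
$$

The bound is Cauchy's inequality on the circle $|z|=T$. It holds for all $T\ge1$ with a fixed constant $b$. So the OPE converges at all distances in coordinate space.

No single term of (12) contributes to the integral over ${\cal C}$. Inserting (12) in (10) therefore reproduces the term-by-term continuation of the OPE prescribed in Ref. [2]. For $p=1$ the series begins with $1+\nu^2/(4s^2)$.

Equation (10) is the Borel sum of this series in $1/E$. To see this, substitute

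$$
K_0(Et)=\int_t^\infty \frac{du\;e^{-Eu}}{\sqrt{u^2-t^2}}.
$$

The result is the Laplace integral of a function of $u$ whose expansion converges everywhere.

One may prefer to truncate the series. Let $R_m$ be the sum of the terms with $k<m$. Choose $T=\ln E$ and $m=\lceil ET/2\rceil$. By (12), the error made in $D(t)$ is at most

$$
{\rm const}\cdot m\,t^{-2}\,(t/T)^{2m}\,e^{B}\,(t^B+t^{-B}),\qquad B={\rm const}\cdot E .
$$

For $t\le T$ this follows by summing the tail, with the radius in (12) taken to be $T+1$. For $t>T$ one bounds $G$ and the partial sum separately.

Now use $\int_0^\infty dt\,t^{q-1}K_0(Et)=2^{q-2}\Gamma(q/2)^2E^{-q}$ with $q=2m\pm B$. Stirling's formula gives

$$
|R_m-R_{\rm OPE}|\le\exp\left[-E\ln E+O(E\ln\ln E)\right]. \tag{13}
$$

A suitably truncated OPE thus attains the same leading exponent as the Borel sum.

## 5 The Saddle Point

I now derive Result A from (11). The relevant exponent is

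$$
\Phi(r)=Er+\nu K_0(r),\qquad \Phi'=E-\nu K_1,\qquad \Phi''=\nu K_0+\nu K_1/r .
$$

Put $r=ue^{i\pi}$. By (4), the equation $\Phi'=0$ becomes $e^u=i(E/\nu)\sqrt{2u/\pi}\,[1+O(1/u)]$. We take the branch

$$
u=L+\tfrac12\ln u-iy_0+O(1/u). \tag{14}
$$

For large $L$ the right-hand side is a contraction of the unit disc centered at $L+\frac12\ln L-iy_0$. Hence there is a unique root in this disc. Writing it as $r_*=-x+iy_*$, we have

$$
x=L+\tfrac12\ln L+O(\ln L/L),\qquad y_*=y_0+O(1/L).
$$

Use this $x$ in the contour ${\cal C}$. By (5),

$$
\nu K_0(r_*)=E\left[1-\frac1{2r_*}+O(x^{-2})\right],\qquad
\arg\,[\nu K_0(r_*)]=O(x^{-2}). \tag{15}
$$

In particular, ${\rm Re}\,\Phi(r_*)=-Ex+E\,[1+O(1/x)]$.

Other saddles lie above $r_*$, at intervals of about $2\pi$, and they have the same leading exponent. We must show that they do not matter. I divide ${\cal C}$ into three parts.

**The horizontal part.** By (9), $G$ is bounded here, and the subtracted terms grow no faster than $e^{3|r|}$. Since $e^{3x}$ is bounded by a power of $E$, the contribution is at most $E^{\rm const}e^{-Ex}$. This is smaller than $|e^{\Phi(r_*)}|$ by a factor $e^{-E[1+o(1)]}$.

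**The segment $r=r_*+i\eta$, with $-y_*\le\eta\le1$.** Replacing $\tilde G$ by $G$ costs another $E^{\rm const}e^{-Ex}$. Equations (4) and (15) give

$$
\Phi''(r_*+i\eta)=E\,e^{-i\eta}\,[1+O(1/x)],
$$

and the higher derivatives are $O(E)$. Integrating twice,

$$
{\rm Re}\,[\Phi(r_*+i\eta)-\Phi(r_*)]=E\left[\cos\eta-1+O(\eta^2/x)\right]\le-\kappa E\eta^2 .
$$

Here $\kappa>0$ is independent of $E$, because $y_*<5<2\pi$. Laplace's method therefore applies, with relative error $O(1/E)$.

The kernel is $K_0(-Er)=i\sqrt{\pi/(2Er)}\;e^{Er}\,[1+O(1/E)]$, and $dr=i\,d\eta$. The integral over the segment is then

$$
-\pi Z\,\frac{r_*^{1/2-a}\,e^{\Phi(r_*)}}{\sqrt{E\,\Phi''(r_*)}}\left[1+O(E^{-1})\right].
$$

Multiplication by $-2/\pi^2$ gives (6).

**The rest of the vertical line.** For $r=-x+iy$ and $y\ge1$, Eq. (5) implies

$$
\frac{\partial}{\partial y}\ln|K_0(r)|={\rm Im}\,\frac{K_1}{K_0}=-\frac{y}{2|r|^2}\left[1+O(1/x)\right].
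$$

Thus $|K_0|$ decreases along the line. Between $y_*$ and $y_*+1$ it loses a fraction of order $x^{-2}$.

On the other hand, by (15), $|\nu K_0(r_*)|$ exceeds ${\rm Re}\,[\nu K_0(r_*)]$ only by $O(E/x^4)$. Consequently there is a constant $\kappa'>0$ such that, for all $y\ge y_*+1$,

$$
|\nu K_0(r)|\le{\rm Re}\,[\nu K_0(r_*)]-\kappa' E/x^2 .
$$

We also have

$$
|\tilde G|\le Z\,|\nu K_0|^4\,e^{|\nu K_0|},\qquad |\nu K_0|\le{\rm const}\cdot E\,(x/|r|)^{1/2}.
$$

This part of the integral is therefore bounded by $E^{\rm const}\,|e^{\Phi(r_*)}|\,e^{-\kappa'E/x^2}$. Since $x\sim\ln E$, it is smaller than the saddle contribution by more than any power of $E$.

This proves (6). Equation (7) and the formula for the phase follow from (14) and (15).

Finally, $d\Phi(r_*)/dE=r_*$, so the phase of ${\cal A}$ advances at a rate that tends to $y_0$. Hence $\Delta R$ does reach its envelope $\pm|{\cal A}|$, up to the stated error, with asymptotic period $2\pi/y_0$.

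## 6 Smearing, and the Choice of Channel

For a finite-energy sum rule with a polynomial weight $w$, the standard measure of duality violation is [5]

$$
\Delta_w=-\int_{E^2}^\infty\frac{ds'}{E^2}\;w(s'/E^2)\,\Delta R(\sqrt{s'}).
$$

Suppose that $w(\xi)=w_j(1-\xi)^j+\dots$ near $\xi=1$. Insert (11), keeping the contour fixed, and integrate over $s'$ first.

On the segment through the saddle, Watson's lemma shows that the kernel is multiplied by $w_j\,j!\,(2/Er)^{j+1}\,[1+O(1/E)]$. On the rest of ${\cal C}$ the new kernel is still bounded by ${\rm const}\cdot|r|^{-1/2}e^{E\,{\rm Re}\,r}$. The estimates of Sec. 5 are unchanged, and

$$
\Delta_w={\rm Re}\left\{w_j\,j!\left(\frac{2}{Er_*}\right)^{j+1}{\cal A}\left[1+O(E^{-1})\right]\right\}. \tag{16}
$$

For the $\tau$-decay weight $2(1-\xi)^2(1+2\xi)$, the factor multiplying ${\cal A}$ is $96/(Er_*)^3$. Smearing gains powers of $E\ln E$ and leaves the regime intact. This agrees with the argument of Ref. [2] that smeared and local duality have the same status.

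Combining channels gains much more. For $N_f=1$ we have $R_S\pm R_P=2R_\pm$. To compare the envelopes $|{\cal A}_\pm|$, put $\nu=2e^{i\chi}$ and let $\chi$ run from $-\pi$ to $0$. The root of (14) moves with $y_0=3\pi/2+\chi$. By (5),

$$
\frac{d}{d\chi}\,{\rm Re}\,\Phi(r_*)=-E\,{\rm Im}\,\frac{K_0(r_*)}{K_1(r_*)}=-\frac{E\,y_0}{2\ln^2E}\,[1+o(1)].
$$

The ratio of the prefactors in (6) tends to one. Integrating over $\chi$ gives

$$
\left|\frac{{\cal A}_+}{{\cal A}_-}\right|=\exp\left\{-\frac{\pi^2E}{2\ln^2E}\,[1+o(1)]\right\}. \tag{17}
$$

The violations in the two parity channels are opposite and cancel in the sum, to the accuracy (17). A similar cancellation in $V+A$ is inferred from $\tau$ data [16]. In the present theory it is a derived property.

## 7 Can Another Summation Do Better?

Regime (iv) might be suspected of being an artifact of Borel summation. Two general statements exclude this. I restore $\mu$ from now on.

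Both statements concern a nonzero correlator with a positive, polynomially bounded spectral measure. The kernel may be $K_0(Er)$, as in (2), or $e^{-Er}$. Such a correlator is analytic for ${\rm Re}\,r>0$ and bounded for ${\rm Re}\,r\ge1$.

### Accurate duality limits the growth beyond the time axis

*If (3) holds, with $\theta\le\pi/3$ without loss of generality, then $G$ continues analytically into the wedge $|\arg r-\pi/2|\le\theta/2$, $|r|\ge1$. There it obeys*

$$
\ln|G(r)|\le{\rm const}\cdot\left(|r|+e^{X/c}\right),\qquad X=\max(0,-{\rm Re}\,r). \tag{18}
$$

To see this, take $E_0\ge1$ large enough and split the spectral integral into three pieces.

The piece $E\le E_0$ is analytic in the wedge and grows at most exponentially in $|r|$.

In the piece containing $R_{\rm sm}$, rotate the contour to $E=E_0+ve^{-i\theta}$, $v>0$. The kernel decays along this ray for every $r$ in the wedge. This piece is also analytic and grows at most exponentially.

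The last piece converges for every $r$ in the wedge. It is bounded by

$$
{\rm const}\int_{E_0}^\infty dE\,E\,e^{EX-cE\ln E}\le{\rm const}\cdot\exp\left[c\,e^{(X+1)/c-1}\right].
$$

Here I maximized $E(X+1)-cE\ln E$ over $E$. This establishes (18).

The same bound follows if the remainder in (3) is a derivative, of any finite order, of a function that is $O(e^{-cE\ln E})$. One integrates by parts, which brings in only powers of $E$ and $r$. The conclusions below therefore also cover sum rules with the weights $(1-\xi)^j$.

The correlator (1) violates (18) for every $c>1/\mu$. On a ray just beyond the time axis, ${\rm Re}\,K_0(\mu r)$ oscillates with amplitude of order $|r|^{-1/2}e^{\mu X}$. This settles the matter for the Schwinger model. To treat theories that we cannot solve, we need one more step.

### Two correlators cannot both hide such growth

*Let two correlators be related by $G_2=G_1e^{h}$, where $h$ is analytic for $0<\arg r<\pi$. Suppose that, for every small $\epsilon>0$,*

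$$
h(r)=h_0\,r^{-\beta}e^{-\mu r}\,[1+o(1)],\qquad r\to\infty,\quad \frac\pi2+\epsilon\le\arg r\le\frac{3\pi}4, \tag{19}
$$

*with $h_0\ne0$ and $\beta$ real. Then they cannot both be dual with an exponent $c>1/\mu$.*

Assume that they are. We may use a common $c$ and a common $\theta$, so that (18) holds for both. The difficulty is that (18) is only an upper bound, whereas $e^h$ is a quotient. We need to know that $G_1$ and $G_2$ are not too small.

The product $G_1G_2$ is bounded, analytic and not identically zero for ${\rm Re}\,r\ge1$. By the logarithmic integral theorem [17],

$$
\int_{-\infty}^{\infty}\frac{\ln|G_1G_2(2+iy)|}{1+y^2}\,dy>-\infty .
$$

Hence there are arbitrarily large $y$ such that, at $z=2+iy$, both functions satisfy $\ln|G_i(z)|\ge-y-{\rm const}$.

Draw a circle about $z$ of radius $d=\frac12y\sin(\theta/2)$. For large $y$ the whole disc lies in the wedge. Denote averages over this circle by $\langle\dots\rangle$.

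Jensen's inequality gives $\langle\ln|G_i|\rangle\ge\ln|G_i(z)|$. Equation (18) bounds $\ln|G_i|$ from above on the circle. Together they give

$$
\big\langle\,\big|\ln|G_i|\,\big|\,\big\rangle\le{\rm const}\cdot(y+e^{d/c}).
$$

The same bound holds for $\langle|{\rm Re}\,h|\rangle$, because ${\rm Re}\,h=\ln|G_2|-\ln|G_1|$.

The function ${\rm Re}\,h$ is harmonic in the disc. For $|r-z|\le d-1$ the Poisson kernel is at most $2d$. Therefore

$$
|{\rm Re}\,h(r)|\le{\rm const}\cdot d\,(y+e^{d/c}),\qquad |r-z|\le d-1. \tag{20}
$$

Now take $r=z-(d-2)+i\eta$ with $|\eta|\le\pi/\mu$. For large $d$ this segment lies inside the disc of radius $d-1$, and (19) applies on it. The phase of $h$ makes a full turn along the segment, up to $o(1)$. At some point of it, then,

$$
|{\rm Re}\,h|\ge{\rm const}\cdot y^{-\beta}e^{\mu d}.
$$

Since $d$ is proportional to $y$ and $\mu>1/c$, this contradicts (20).

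## 8 Adding Color

### Two dimensions, any $N_c$

Consider the theory of Result B, with $\sigma$ a color singlet. The only assumption I make about the $SU(N_c)$ dynamics is that the correlators exist and have a spectral representation.

The $U(1)$ sector decouples for massless quarks [18]. Here is the standard argument. The product $\sigma\sigma^\dagger$ is chirally neutral, so only the topologically trivial $U(1)$ sector contributes. Write the $U(1)$ field as $\epsilon_{\alpha\beta}\partial_\beta\phi$. A chiral rotation by $e\phi$ removes it from the Dirac operator in any $SU(N_c)$ background.

The Jacobian of this rotation contains no mixed term, because the color generators are traceless. The field $\phi$ is therefore Gaussian and independent of the remaining fields, with action

$$
\frac12\int d^2x\left[(\partial^2\phi)^2+\mu^2(\partial\phi)^2\right].
$$

The rotation multiplies $\sigma$ by $e^{2e\phi}$ and $\sigma^\dagger$ by $e^{-2e\phi}$. Averaging with the propagator $1/[k^2(k^2+\mu^2)]$ gives

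$$
G_e(r)=G_{e=0}(r)\,\exp\left\{\nu\left[K_0(\mu r)+\ln\frac{e^\gamma\mu r}{2}\right]\right\},\qquad \nu=\frac{2}{N_cN_f}. \tag{21}
$$

For $N_c=1$ we have $G_{e=0}=1/r^2$, and (21) reduces to (1).

Take any two charges $0\le e_1<e_2$. The unknown factor $G_{e=0}$ cancels in the ratio of their correlators. The logarithm of this ratio has the form (19), with $\beta=1/2$ and $\mu=\mu_2$. By Sec. 7, the two theories cannot both be dual with an exponent above $1/\mu_2$.

If $e_1$ and $e_2$ were both exceptions in part 1 of Result B, both would have exponents above $1/\mu_2$, since $1/\mu_1>1/\mu_2$. This is impossible. Part 2 is the case $e_1=0$. For $N_c=1$ the density at $e=0$ is constant, so it is dual with every exponent. Result B is proved.

The $SU(N_c)$ and $U(N_c)$ theories are two members of this family. They have the same planar limit and hence the same Regge spectrum at $N_c=\infty$. Yet at every finite $N_c$, at least one of them does not end in regime (iii).

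### Four dimensions

Take four-dimensional QCD with a static quark $Q$. Add a free neutral scalar $\varphi$ of mass $\mu$, coupled only through $g\,\bar QQ\,\varphi$. Consider the correlator of a heavy-light current at Euclidean time separation $r$. It has a spectral representation with kernel $e^{-Er}$, where $E$ is the residual energy.

The static line acquires a factor $\exp(-g\int d\tau\,\varphi)$, whose average is Gaussian. After the usual mass and wave function renormalization,

$$
G_g(r)=G_{\rm QCD}(r)\,e^{g^2W(r)},\qquad
W(r)=\frac1{4\pi^2}\int_\mu^\infty\frac{d\omega}{\omega^2}\,\sqrt{\omega^2-\mu^2}\;e^{-\omega r}. \tag{22}
$$

Rotate the contour about $\omega=\mu$ and apply Watson's lemma. This continues $W$ to $0<\arg r<\pi$ and gives

$$
W=\frac{1}{4\pi^2}\sqrt{\frac\pi2}\;(\mu r)^{-3/2}\,e^{-\mu r}\,[1+O(1/r)].
$$

For two different couplings, $h=(g_2^2-g_1^2)W$ has the form (19). We conclude:

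*At fixed $\mu$, the heavy-light spectral density is dual with an exponent $c>1/\mu$ for at most one value of $g^2\ge0$.*

So if regime (iii) is the true asymptotics of this correlator in QCD, an arbitrarily weak coupling to $\varphi$ destroys it.

## 9 Conclusions

The three questions of Sec. 1 have the following answers.

- In the massless Schwinger model the duality violation is calculable. Equation (6) gives its normalization and phase, and Eq. (16) does the same for weighted sum rules.
- It belongs to none of the three regimes of Ref. [2]. Multi-meson thresholds produce an oscillation in $\sqrt s$, damped as $\exp[-(E/\mu)\ln(E/\mu)]$.
- The leading exponent cannot be improved by any summation that is analytic in a sector. The same lower bound holds in the two non-Abelian families of Sec. 8, for all but at most one value of the extra coupling.

It follows that confinement, a Regge spectrum at $N_c=\infty$ and finite widths are not enough to make $e^{-\alpha s}\sin\beta s$ the asymptotic law at finite $N_c$.

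These results have limits. In the non-Abelian theories I have obtained only a lower bound. The argument uses an exactly free boson, so pure QCD could be the one exceptional member of its family, and I have not determined its asymptotics. Nor do the results exclude regime (iii) at intermediate energies, where $\tau$ decays are measured. They do show that a derivation of that regime as $s\to\infty$ must control multi-particle thresholds as well as resonance poles.
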